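# The orientation double cover of a non-collapsed RCD space is RCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ramified orientation double cover of a non-collapsed RCD(K,n) space is RCD(K,n), in every dimension and with boundary allowed. This answers a question of Brena, Bruè and Pigati, which Deng and Pigati had settled in dimension three without boundary. We deduce that non-orientability is stable under non-collapsed convergence of RCD spaces. We also extend the four-dimensional orientability theorems of Brena, Bruè and Pigati from smooth manifolds to RCD spaces.

## 1. Introduction

Let $n\ge2$. An *ncRCD$(K,n)$ space* is an RCD$(K,n)$ space $(X,d,m)$ with $m=\mathcal H^n$. *Convergence* always means pointed Gromov–Hausdorff convergence of such spaces, with a common $K$, to such a space. Let $\Sigma^j$ be the set of points where no tangent cone splits off $\mathbb R^{j+1}$, with $\Sigma^j=\emptyset$ for $j<0$. The space has *no boundary* if $\Sigma^{n-1}=\Sigma^{n-2}$. Boundary is allowed unless we say otherwise.

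Let $M=M(X)$ be the largest open subset of $X$ that is a topological $n$-manifold, possibly with boundary. Following [BBP], an open set $U\subset X$ is *orientable* if $U\cap M$ is. Define
$$\rho(x)=\sup\{r\ge0: B_r(x)\text{ is orientable}\}\in[0,\infty],\qquad S=\{\rho=0\}.$$
Thus $S$ is the closed set of locally non-orientable points. If $X$ is non-orientable, its *ramified double cover* $\widehat X$ is the completion of the orientation cover $\widetilde M\to M$ in the lifted length metric.

### Previous results

Building on Honda [Ho], Brena, Bruè and Pigati [BBP] proved that orientability passes to limits of ncRCD spaces without boundary. For **smooth manifolds and their non-collapsed limits** they proved the following.

* Non-orientability of balls of bounded radius passes to the limit, and $\widehat X$ is RCD (Theorems 1.18 and 1.21).
* The set $S$ is detected by tangent cones and has locally finite $\mathcal H^{n-5}$ measure (Theorem 1.23).
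* Non-collapsed four-manifolds with a lower Ricci bound are uniformly locally orientable. Those with $\mathrm{Ric}\ge0$ and Euclidean volume growth are orientable (Theorems 1.1 and 1.2).

Their stability theorem for non-orientable RCD spaces [BBP, Theorem 4.2] *assumes* that the double covers are RCD. Whether this always holds is the main open question of [BBP, §1.6].

Deng and Pigati [DP] answered it, and proved stability, for $n=3$ without boundary. The Alexandrov analogue is due to Harvey and Searle [HS]. To my knowledge, the RCD problem was open for every $n\ge4$.

### New results

**Theorem A.** *If $X$ is a non-orientable ncRCD$(K,n)$ space, then $\widehat X$ is an orientable ncRCD$(K,n)$ space.*

**Theorem B.** *If $(X_k,p_k)\to(X,p)$, then $\rho(p_k)\to\rho(p)$ in $[0,\infty]$. In particular, if every $B_R(p_k)$ is non-orientable, then so is $B_{R'}(p)$ for all $R'>R$. If $X$ is non-orientable, then $\widehat X_k\to\widehat X$ equivariantly.*

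**Corollary C.** *In an ncRCD$(K,n)$ space, $x\in S$ if and only if some, equivalently every, tangent cone at $x$ is non-orientable. Hence $S\subset\Sigma^{n-3}$ and $\dim_{\mathcal H}S\le n-3$.*

**Theorem D.** *Consider spaces without boundary, of dimension $n\ge3$.*

1. *The condition $\mathcal H^{n-3}(S)=0$ passes to limits and implies $S\subset\Sigma^{n-5}$.*
2. *If $X$ is ncRCD$(-3,4)$ and $m(B_1(x))\ge v>0$, then*
$$\rho(x)\ge c(v)\min\{1,d(x,S)\},\qquad c(v)>0.$$
3. *An ncRCD$(0,4)$ space with Euclidean volume growth is orientable if and only if $\mathcal H^1(S)=0$.*

A topological manifold has $S=\emptyset$. So (2) and (3) contain Theorems 1.1 and 1.2 of [BBP], and extend them to all RCD topological four-manifolds without any smoothability assumption.

The spaces $\mathbb R^{n-3}\times(\mathbb R^3/\pm1)$ and $\mathbb R^{n-5}\times(\mathbb R^5/\pm1)$ show that both dimension bounds are sharp. Statements (2) and (3) fail in dimension five [BBP, Examples 1.4 and 1.5]. We do not claim finiteness of the Hausdorff measure of $S$.

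### Method

A priori $S$ could have codimension two, and covers branched in codimension two need not preserve lower Ricci bounds. The natural proof that $S$ is smaller uses Theorem B, which depends on Theorem A.

To break this circle, we study the closed set $T\subset S$ where the cover fails to have good analytic properties. Near a point of $T$ of almost maximal density, $X$ is almost conical at every point of $T$ and every small scale. By induction on $n$, these cones are either all orientable or all non-orientable. In the first case we construct an orientation across $T$. In the second, $T$ has codimension almost three and is removable. Hence $T$ is empty.

The use of density is related to the density induction in [DP]. The refined Kato inequality is used to remove sets of codimension almost three from otherwise smooth spaces by Antonelli and Székelyhidi [AS]. Our covering argument follows Cheeger and Naber [CN].

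## 2. Background

Write $\langle g\rangle_B$ for the mean of $g$ over $B$. Constants $C$ depend only on $K$ and $n$ unless indicated. Convergence is realized in a common proper metric space. We use the following known facts.

**(F1) Volume and compactness** [DG2]. The space $X$ is proper, geodesic and locally uniformly doubling. Let $\theta(x,r)$ be $m(B_r(x))$ divided by the volume of the model ball. It is nonincreasing in $r$, and $\theta(x):=\theta(x,0^+)\le1$. A sequence with $\inf_k m(B_1(p_k))>0$ subconverges, and volumes of balls converge. Also $\dim_{\mathcal H}\Sigma^j\le j$. Points outside $\Sigma^{n-1}$ are called *regular*.

**(F2) Poincaré and Sobolev inequalities** [R, HK]. There is $\chi=\chi(n)>1$ such that on balls $B$ of radius $r\le1$,
$$\langle|g-\langle g\rangle_B|\rangle_B\le Cr\langle|\nabla g|\rangle_B,\qquad \langle|g|^{2\chi}\rangle_B^{1/\chi}\le C\langle r^2|\nabla g|^2+g^2\rangle_B .$$
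On larger balls, $C$ also depends on an upper bound for $r$.

**(F3) Cones** [DG1, DG2, Ke]. Suppose $Y$ is ncRCD$(0,n)$ and $\theta(o,r)$ is constant in $r$. Then $Y=C(Z)$ is a metric cone with *vertex* $o$. Here $Z$ is ncRCD$(n-2,n-1)$ with diameter at most $\pi$, and is a circle or an interval if $n=2$. This applies to tangent cones, and to blow-downs of ncRCD$(0,n)$ spaces with Euclidean volume growth.

By cone splitting (see [CN]), the set of all vertices is $\mathbb R^j\times\{o'\}$ in a splitting $Y=\mathbb R^j\times Y'$, where $Y'$ is a cone. A cone splitting off $\mathbb R^{n-2}$ is homeomorphic to $\mathbb R^n$ or $\mathbb R^n_+$, so it is orientable.

**(F4) Charts** ([CC, KM] and [BNS, Theorem 1.2]). There is $\varepsilon(n)>0$ with the following property. Suppose $X$ is ncRCD$(-\varepsilon,n)$ and $B_{16}(x)$ is $\varepsilon$-close to $B_{16}(0)$ in $\mathbb R^n$ or $\mathbb R^n_+$. Then $B_1(x)\subset M$, and there is an embedding $F:B_1(x)\to\mathbb R^n$ with $F(x)=0$ and uniform bi-Hölder bounds. In the Euclidean case its image is open and contains a ball of definite radius about $0$. In particular $X\setminus M\subset\Sigma^{n-2}$.

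**(F5) Avoiding small sets** [KM, Proposition A.6]. If $N$ is closed, $\mathcal H^{n-1}(N)=0$ and $x\notin N$, then almost every point is joined to $x$ by a geodesic avoiding $N$. Hence $X\setminus N$ is connected and its length metric is $d$.

**(F6) Calculus.** A *test function* is a bounded Lipschitz $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$.

* For $r\le1$ there is a test function $0\le\xi\le1$, compactly supported in $B_r(x)$ and equal to $1$ on $B_{r/2}(x)$, with $r|\nabla\xi|+r^2|\Delta\xi|\le C$ [AMS, MN].
* Local solutions of $\Delta u=f$ with $f$ bounded are locally Lipschitz [J].
* If $u_1,u_2\in D(\Delta)$ have bounded gradients, then $\nabla u_1\cdot\nabla u_2\in W^{1,2}$ [G, §3.3].
* A test function satisfies $\nabla|\nabla u|^2=2\operatorname{Hess}u(\nabla u)$ and, weakly [G, §3.3],
$$\tfrac12\Delta|\nabla u|^2\ge|\operatorname{Hess}u|^2+\nabla u\cdot\nabla\Delta u+K|\nabla u|^2 .$$
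* The tangent module has dimension $n$, and $\operatorname{tr}\operatorname{Hess}u=\Delta u$ [Han, DG2].

**(F7) Characterization of RCD** [AGS, EKS, CM, L]. A proper geodesic space with a fully supported measure is RCD$(K,n)$ if the following hold:

* $W^{1,2}$ is Hilbert;
* balls about some point have measure $O(e^{cr^2})$;
* Sobolev functions with $|\nabla u|\le1$ have 1-Lipschitz representatives;
* for all $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$, and all $0\le g\in D(\Delta)$ with $g,\Delta g\in L^\infty$,
$$\tfrac12\int|\nabla u|^2\Delta g\ge\int g\Big(\frac{(\Delta u)^2}{n}+\nabla u\cdot\nabla\Delta u+K|\nabla u|^2\Big).\tag{2.1}$$

**(F8) Spaces without boundary** (used only in Section 6). Absence of boundary passes to limits [BNS, Theorem 1.6]. An ncRCD$(1,2)$ space without boundary is homeomorphic to $S^2$ or $\mathbb{RP}^2$. An ncRCD$(2,3)$ space all of whose tangent cones have cross-section homeomorphic to $S^2$ is an orientable manifold. See [BPS, Theorem 1.8] and [BBP, Examples 1.10 and 1.11].

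## 3. The cover and approximate orientations

### 3.1. Elementary properties

This subsection follows [BBP, §§2–3]. Let $X$ be non-orientable. By (F5), $M$ is connected with length metric $d$, so $\widetilde M$ is connected.

The projection and the deck transformation extend to a map $\pi:\widehat X\to X$ and an isometric involution $\Gamma$. Lifting almost minimizing paths and passing to the completion gives
$$d(\pi a,\pi b)=\min\{d(a,b),d(a,\Gamma b)\}.\tag{3.1}$$
It follows that $X=\widehat X/\Gamma$, that $\widehat X$ is proper and geodesic, and that
$$\pi^{-1}B_r(\pi a)=B_r(a)\cup B_r(\Gamma a).$$
Moreover $\pi$ is a local isometry away from the fixed points of $\Gamma$, and $\mathcal H^s$-null sets lift to $\mathcal H^s$-null sets. In particular $\pi_*\mathcal H^n=2m$.

A *section over $U\subset X$* is a function $\sigma:\pi^{-1}U\to\mathbb R$ with $\sigma\circ\Gamma=-\sigma$. The functions $|\sigma|$ and $|\nabla\sigma|$, and the product of two sections, descend to $U$.

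An orientation of $U\cap M$ is a locally constant $\pm1$-valued section. Since $\widetilde M$ is a dense length subspace of $\widehat X$, it extends to a locally constant section over $U$. Thus **an open set is orientable if and only if it carries a continuous nowhere vanishing section.** Balls in $\widehat X$ are connected, so
$$d(a,\Gamma a)=2\rho(\pi a).\tag{3.2}$$
In particular, the fixed set of $\Gamma$ is $\pi^{-1}S$.

Let $N\subset X$ be closed and $\mathcal H^{n-1}$-null. Subdivide a path in $\widetilde M$ into short arcs and apply (F5) to each. This approximates the path, uniformly and with arbitrarily small increase of length, by paths avoiding $\pi^{-1}N$. Hence **removing $N$ changes neither the orientability of an open set nor the completion $\widehat X$.** This has three consequences:

* our cover agrees with that of [BBP];
* $C(Z)$ is orientable if and only if $Z$ is;
* $\widehat X$ is orientable once it is known to be ncRCD.

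### 3.2. The orientation defect

For $B=B_r(x)$ and a locally Lipschitz section $\sigma$ over $B$ with $|\sigma|\le1$, put
$$E_B(\sigma)=\langle r|\nabla\sigma|+1-|\sigma|\rangle_B,\qquad e(x,r)=\inf_\sigma E_B(\sigma).$$
The defect $e$ is scale invariant and vanishes on orientable balls. If $r\le1$ and $B'\subset B$ has radius in $[r/17,r]$, doubling gives
$$E_{B'}(\sigma)\le C_0E_B(\sigma),\qquad C_0=C_0(K,n).\tag{3.3}$$

For $r\le1$, two such sections satisfy
$$\min_\pm\langle|\sigma\pm\sigma'|\rangle_B\le C\big(E_B(\sigma)+E_B(\sigma')\big).\tag{3.4}$$
To see this, let $g=\sigma\sigma'$ and $E=E_B(\sigma)+E_B(\sigma')$. Then $\langle r|\nabla g|+1-|g|\rangle_B\le E$. The Poincaré inequality on $X$ gives $1-|\langle g\rangle_B|\le CE$. Choose the sign of $\sigma'$ so that $\langle g\rangle_B\ge0$, and use $|\sigma-\sigma'|\le1-\sigma\sigma'$.

**Lemma 3.1 (patching).** *There is $\delta_1(K,n)>0$ with the following property. If $R\le1/2$ and $e(x,r)<\delta_1$ for all $x\in B_R(p)$ and $r\le2R$, then $B_R(p)$ is orientable.*

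*Proof.* Put $r_j=2^{-j}R$. Fix a section over $B_{2R}(p)$ with $E<\delta_1$. For $x\in B_R(p)$, let $\sigma_{x,0}$ be its restriction to $B_R(x)$.

For $j\ge1$ choose a section $\sigma_{x,j}$ over $B_{r_j}(x)$ with $E<\delta_1$, taking an orientation whenever that ball is orientable. By (3.3) and (3.4), the signs can be chosen successively so that
$$\langle|\sigma_{x,j}-\sigma_{x,j-1}|\rangle_{B_{r_j}(x)}\le C\delta_1.\tag{3.5}$$
If $d(x,x')<r_j/2$, the same two inequalities give a constant $C_1(K,n)$ such that, for some sign,
$$\langle|\sigma_{x,j}\pm\sigma_{x',j}|\rangle_{B_{r_j/2}(x)}\le C_1\delta_1.\tag{3.6}$$

We claim that (3.6) holds with the minus sign. This is clear for $j=0$. If it holds at level $j-1$, then (3.5) and doubling bound the mean of $|\sigma_{x,j}-\sigma_{x',j}|$ on $B_{r_j/2}(x)$ by $C_2\delta_1$, with $C_2$ independent of $j$. The plus sign in (3.6) would then give $2\langle|\sigma_{x,j}|\rangle\le(C_1+C_2)\delta_1$ on that ball. This is impossible for small $\delta_1$, because $\langle|\sigma_{x,j}|\rangle\ge1-C_0\delta_1$. The claim follows.

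Now let $x\in M\cap B_R(p)$, and choose $j\ge1$ such that $B_{2r_j}(x)\subset B_R(p)$ is orientable. For $x'\in B_{r_j/2}(x)$ and $i\ge j$, the section $\sigma_{x',i}$ is an orientation. Two orientations of a ball are equal or opposite. So (3.5) and (3.6) force $\sigma_{x',i}=\sigma_{x,j}$ near $x'$. The eventual values of $\sigma_{x',i}$ over $x'$ therefore define an orientation of $M\cap B_R(p)$. ∎

### 3.3. Transferring orientations

The next lemma is a variant of the proof of [BBP, Theorem 4.1]. Let $X_k\to X$. For $Q\subset X$, let $Q^s$ and $Q_k^s$ be the sets of points of $X$ and $X_k$, respectively, at distance less than $s$ from $Q$.

**Lemma 3.2.** *There is an open set $A$ with $X\setminus\Sigma^{n-2}\subset A\subset M$ such that the following holds for every compact $Q\subset A$, all small $s$, and all $k$ large depending on $s$:*

* *if $Q^{3s}$ is orientable, so is $Q_k^s$;*
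* *if $Q_k^{3s}$ is orientable, so is $Q^s$.*

*Proof.* At $x\notin\Sigma^{n-2}$ some tangent cone is $\mathbb R^n$ or $\mathbb R^n_+$. So (F4) applies at some scale $t_x$, both at $x$ and, for large $k$, at points $x_k\to x$. Let $A=\bigcup_xB_{t_x/2}(x)$.

Choose a finite $s/10$-dense set $\{z^i\}\subset Q$, and points $z_k^i\to z^i$. For small $s$ and large $k$, the balls $B_{10s}(z^i_k)$ lie in $M(X_k)$ and have uniformly bi-Hölder embeddings $F^i_k$ into $\mathbb R^n$. It suffices to argue along subsequences, so assume that $F_k^i$ converges to an embedding $F^i$ of $B_{10s}(z^i)\subset M$. Each embedding orients its domain.

Suppose $d(z^i,z^j)<5s$. On the connected ball $B_{4s}(z_k^i)$, the orientations given by $F_k^i$ and $F_k^j$ differ by a sign $c_k^{ij}$. Define $c^{ij}$ in the same way on $X$.

We claim that $c_k^{ij}=c^{ij}$ for large $k$. Invert the Euclidean charts at points converging to a regular point of $B_s(z^i)$. This gives embeddings $h_k$ of a closed $n$-disc into $B_{4s}(z_k^i)$, subconverging to an embedding $h$. The embeddings $F_k^i\circ h_k$ converge uniformly to the embedding $F^i\circ h$, so they eventually have the same degree. The same holds for $j$, which proves the claim.

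Given an orientation of $Q^{3s}$, let $\epsilon_i$ be its sign relative to $F^i$ on $B_{2s}(z^i)$. The balls $B_{6s/5}(z_k^i)$ cover $Q_k^s$. If two of them meet, then $d(z^i,z^j)<3s$, and so $c_k^{ij}=c^{ij}=\epsilon_i\epsilon_j$. The signs $\epsilon_i$ therefore orient $Q_k^s$. Exchanging the roles of $X$ and $X_k$ proves the second assertion. ∎

**Lemma 3.3.** *Let $(X_k,p_k)\to(X,p)$.*

1. *$\limsup_k\rho(p_k)\le\rho(p)$.*
2. *If the $X_k$ are non-orientable and $0<R<\rho(p)$, then $e(p_k,R)\to0$.*

*Proof.* (1) If $R>\rho(p)$, then $A\cap B_R(p)$ contains an orientation-reversing loop, by §3.1. Apply Lemma 3.2 to its image. It follows that $B_R(p_k)$ is non-orientable for large $k$.

(2) Given $\varepsilon\in(0,1)$, cover the compact set $\overline B_R(p)\setminus A$ by finitely many balls $B_{t_j}(z^j)$ with $\sum t_j^{n-1}<\varepsilon$. Let $Q$ be the complement of these balls in $\overline B_R(p)$. For small $s$ the set $Q^{3s}$ is orientable, so $Q_k^s$ has an orientation $o_k$ for large $k$.

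Choose $z_k^j\to z^j$ and set
$$\psi_k=\min\Big\{1,\ \min_j\big(d(\cdot,z_k^j)/t_j-2\big)_+\Big\}.$$
Then $\int(|\nabla\psi_k|+1-\psi_k)\le C\varepsilon$. For large $k$, the set $\{\psi_k>0\}\cap B_R(p_k)$ lies in $Q_k^{s/2}$. Hence $\psi_ko_k$, extended by zero, is a locally Lipschitz section over $B_R(p_k)$. The volumes of these balls are bounded below and $\varepsilon$ is arbitrary, so (2) follows. ∎

## 4. Analysis on the cover

Fix a non-orientable ncRCD$(K,n)$ space $X$. In this section the Poincaré and Sobolev inequalities are used only on $X$, since they are not yet available on $\widehat X$.

The open set $\widehat X^\circ=\pi^{-1}(X\setminus S)$ has full measure and is locally isomorphic to $X$. By locality of weak gradients, $W^{1,2}(\widehat X)$ is Hilbert.

A Sobolev function with $|\nabla u|\le L$ on an open subset of $\widehat X$ has a locally $L$-Lipschitz representative there. This holds on $\widetilde M$ by the corresponding property of $X$, and it extends because $\widetilde M$ is a dense length subspace.

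The resolvent $J=(1-\Delta)^{-1}$ of $\widehat X$ commutes with $\Gamma$. It does not increase the $L^\infty$ or $W^{1,2}$ norm. Put
$$\mathcal D=\{u\in D(\Delta):u,\Delta u\in W^{1,2}\cap L^\infty(\widehat X)\}=J(W^{1,2}\cap L^\infty).$$

Let $u\in\mathcal D$ and $f=\Delta u$. By (F6), $u$ is locally Lipschitz on $\widehat X^\circ$. If $\xi$ is a cutoff from (F6) in a small ball of $\widehat X^\circ$, then
$$\Delta(\xi u)=\xi f+2\nabla\xi\cdot\nabla u+u\Delta\xi\in W^{1,2}.$$
So $u$ locally agrees with a test function of $X$. Consequently $v=|\nabla u|^2$ lies in $W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}(\widehat X^\circ)$, and
$$-\tfrac12\int\nabla v\cdot\nabla\phi\ge\int\phi\big(|\operatorname{Hess}u|^2+\nabla u\cdot\nabla f+Kv\big)\tag{4.1}$$
for every $0\le\phi\in W^{1,2}\cap L^\infty$ with compact support in $\widehat X^\circ$.

**Definition.** An open set $U\subset X$ is *tame* if $\mathcal H^{n-2}(S\cap U)=0$ and every $u\in\mathcal D$ has locally bounded gradient on $\pi^{-1}U$.

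Unions of tame sets are tame, and $X\setminus S$ is tame. Let $T\subset S$ be the complement of the largest tame set.

We will use the following cutoffs. If $N\subset X$ is compact and $\mathcal H^{n-2}(N)=0$, there are Lipschitz functions $\psi_j:X\to[0,1]$, vanishing near $N$, with
$$\psi_j\to1\ \text{a.e.},\qquad\int|\nabla\psi_j|^2\to0.\tag{4.2}$$
They are constructed as in Lemma 3.3, using covers with $\sum t_i^{n-2}\to0$. For $n=2$ the set $N$ is empty.

### 4.1. A reverse Hölder inequality

Set
$$\gamma=1-\frac1{2n},\qquad\eta=\frac1{4n}.$$
Fix $B=B_r(x)$ with $r\le1$, a function $u\in\mathcal D$, and $b>0$ with $b\ge r\|\Delta u\|_\infty$. Define
$$w=(|\nabla u|^2+b^2)^{1/2},\qquad \bar w(y)=\max_{\pi^{-1}(y)}w.$$
For $q\ge\gamma$ and $L>0$, put $\Psi(t)=t^{\gamma/2}\min\{t,L\}^{(q-\gamma)/2}$.

**Lemma 4.1.** *For every $\phi\in\mathrm{Lip}_c(B\setminus S)$,*
$$\big\langle|\phi\Psi(\bar w)|^{2\chi}\big\rangle_B^{1/\chi}\le Cq^4\big\langle(r^2|\nabla\phi|^2+\phi^2)\Psi(\bar w)^2\big\rangle_B.\tag{4.3}$$

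*Proof.* Let $f=\Delta u$, and let $\mu$ be an eigenvalue of $\operatorname{Hess}u$ of largest modulus. Then $|\nabla w|\le|\mu|$. The Hessian has trace $f$, so Cauchy–Schwarz gives the refined Kato inequality
$$|\operatorname{Hess}u|^2+f^2\ge\mu^2+\frac{(\mu-f)^2}{n-1}+f^2\ge\Big(1+\frac1n\Big)|\nabla w|^2.\tag{4.4}$$

Put $G=\Psi(w)^2/w^2$. Then $\nabla G=\alpha G\nabla w/w$, where $\alpha\in\{\gamma-2,q-2\}$ almost everywhere. Lift $\phi$ to $\widehat X$ and test (4.1) with $\phi^2G$. Use $\nabla v=2w\nabla w$ and
$$\int\phi^2G\,\nabla u\cdot\nabla f=-\int\phi^2Gf^2-\int f\,\nabla u\cdot\nabla(\phi^2G).$$
This gives
$$\begin{aligned}\int\phi^2G\big(|\operatorname{Hess}u|^2+\alpha|\nabla w|^2\big)\le\int G\Big[&2w|\phi||\nabla\phi|\big(|\nabla w|+|f|\big)\\&+\phi^2\big(f^2+|K|w^2+|\alpha||f||\nabla w|\big)\Big].\end{aligned}$$

By (4.4), the expression in parentheses on the left is at least $\frac1{2n}|\nabla w|^2-f^2$. Also $|f|\le w/r$ and $|\alpha|\le3q$. Young's inequality yields
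$$\int\phi^2G|\nabla w|^2\le Cq^2\int(|\nabla\phi|^2+r^{-2}\phi^2)\Psi(w)^2.$$

Finally, $|\nabla\Psi(w)|^2\le\frac{q^2}4G|\nabla w|^2$. Locally on $X\setminus S$, the function $\Psi(\bar w)$ is the maximum of the two branches of $\Psi(w)$, so its squared gradient is at most the sum of theirs. The Sobolev inequality on $X$, applied to $\phi\Psi(\bar w)$, gives (4.3). ∎

Suppose that (4.3) holds for all $\phi\in\mathrm{Lip}_c(B)$ and all $q,L$. Letting $L\to\infty$ replaces $\Psi(\bar w)^2$ by $\bar w^q$. Moser iteration, with exponents $q_j=\gamma\chi^j$ and radii $(1+2^{-j})r/4$, then gives
$$\operatorname*{ess\,sup}_{B_{r/4}(x)}\bar w\le C\langle\bar w^\gamma\rangle_{B_{r/2}(x)}^{1/\gamma}\le C\langle\bar w^2\rangle_{B_{r/2}(x)}^{1/2}<\infty.\tag{4.5}$$

In any case, **(4.3) holds for every $\phi\in\mathrm{Lip}_c(B\setminus T)$.** Indeed, $\bar w$ is bounded on $\operatorname{supp}\phi$. We can therefore apply (4.3) to $\phi\psi_j$, with $\psi_j$ as in (4.2) for $N=S\cap\operatorname{supp}\phi$, and pass to the limit.

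**Lemma 4.2 (gradient estimate).** *If $B_r(x)$ is tame, $r\le1$ and $u\in\mathcal D$, then*
$$|\nabla u|\le C\big(r^{-1}\|u\|_\infty+r\|\Delta u\|_\infty\big)\quad\text{a.e. on }\pi^{-1}B_{r/4}(x).$$

*Proof.* Assume $u\neq0$ and take $b=r^{-1}\|u\|_\infty+r\|\Delta u\|_\infty$. Since $B_r(x)\cap T=\emptyset$, estimate (4.5) applies. Test the equation for $u$ with $\zeta^2u$, where $\zeta$ is the lift of a Lipschitz cutoff for $B_{r/2}(x)\subset B_r(x)$. This gives $\langle\bar w^2\rangle_{B_{r/2}(x)}\le Cb^2$. ∎

**Lemma 4.3 (removability).** *Let $r\le1$. Suppose that, for some $\Lambda$ and all small $s$, the set $T\cap B_{2r}(x)$ can be covered by at most $\Lambda s^{-(n-3+\eta)}$ balls of radius $s$. Then $x\notin T$.*

*Proof.* Let $B=B_r(x)$ and $d_T=d(\cdot,T)$. The hypothesis gives $\mathcal H^{n-2}(T\cap B)=0$, and hence $\mathcal H^{n-2}(S\cap B)=0$. It also gives
$$m(B\cap\{d_T<2s\})\le C\Lambda s^{3-\eta}.$$

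Fix $u\in\mathcal D$ and $b$ as above. By Lemma 4.2, $\bar w=O(1/s)$ on $\{d_T\ge s\}$. Let $\psi_s=\min\{1,(d_T/s-1)_+\}$. For fixed $q$ and $L$ we have $\Psi(\bar w)^2\le L^{q-\gamma}\bar w^\gamma$, so
$$\int_B|\nabla\psi_s|^2\Psi(\bar w)^2=O\big(s^{-2-\gamma+3-\eta}\big)=O\big(s^{1/(4n)}\big).$$

Given $\phi\in\mathrm{Lip}_c(B)$, apply (4.3) to $\phi\psi_s$ and let $s\to0$. By Fatou's lemma, (4.3) holds for $\phi$. Thus (4.5) holds, and $B_{r/4}(x)$ is tame. ∎

### 4.2. Tame balls with small defect

**Lemma 4.4.** *There is $\delta_2(K,n)>0$ with the following property. If $B_r(x)$ is tame, $r\le1$ and $e(x,r)<\delta_2$, then $B_{r/16}(x)$ is orientable.*

*Proof.* Rescale to $r=1$. This preserves $\mathcal D$ and tameness, and the curvature bound remains at least $-|K|$.

Choose a section $\sigma$ over $B=B_1(x)$ with $E_B(\sigma)<\delta_2$. Let $\xi$ be the cutoff from (F6) for $B_{1/4}(x)$. Lift $\xi$ and its Laplacian $\Delta_X\xi$ to $\widehat X$, and put
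$$u=J\big(\sigma(\xi-\Delta_X\xi)\big),\qquad z=u-\sigma\xi,\qquad g=Jz.$$
These functions are odd under $\Gamma$. Both $u$ and $g$ belong to $\mathcal D$, and they and their Laplacians are bounded by $C$. By Lemma 4.2, they are locally $C$-Lipschitz over $B_{1/4}(x)$.

The product $\sigma g$ descends to $X$, where it can be integrated by parts against $\Delta_X\xi$. The equations for $g$ and $u$ therefore give
$$\begin{aligned}\int z^2&=\int(zg+\nabla z\cdot\nabla g)\\&=-\int\sigma g\,\Delta_X\xi-\int\nabla(\sigma\xi)\cdot\nabla g\\&=\int\big(g\,\nabla\sigma\cdot\nabla\xi-\xi\,\nabla\sigma\cdot\nabla g\big)\ \le\ C\delta_2\,m(B).\end{aligned}$$

Since $\xi=1$ on $B_{1/8}(x)$, the mean of $\big|1-|u|\big|$ on that ball is at most $C\sqrt{\delta_2}$. Suppose $u$ vanished over a point of $B_{1/16}(x)$. The Lipschitz bound would give $|u|\le1/2$ on a ball of definite radius inside $B_{1/8}(x)$. For small $\delta_2$ this contradicts doubling. So $u$ is a continuous nowhere vanishing section over $B_{1/16}(x)$. ∎

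### 4.3. Tameness implies the RCD condition

**Proposition 4.5.** *If $T=\emptyset$, then $\widehat X$ is ncRCD$(K,n)$.*

*Proof.* The volume growth condition in (F7) follows from $\pi_*\mathcal H^n=2m$. The Hilbert and Sobolev-to-Lipschitz properties were noted above. It remains to prove (2.1).

First let $u\in\mathcal D$. By Lemma 4.2, $v=|\nabla u|^2\in L^1\cap L^\infty$. Put
$$F=\frac{(\Delta u)^2}n+\nabla u\cdot\nabla\Delta u+Kv\in L^1.$$
By (4.1), $-\frac12\int\nabla v\cdot\nabla\phi\ge\int\phi F$ for the functions $\phi$ allowed there.

Multiply cutoffs at infinity with gradient at most $1/j$ by suitable cutoffs from (4.2). This gives $\phi_j\in\mathrm{Lip}_c(\widehat X^\circ)$ with $0\le\phi_j\le1$, with $\phi_j\to1$ almost everywhere, and with
$$\int h^2|\nabla\phi_j|^2\to0\quad\text{for every }h\in L^2\cap L^\infty.$$
Testing with $\phi_j^2v$ gives
$$\int\phi_j^2|\nabla v|^2\le4\int v^2|\nabla\phi_j|^2+4\|v\|_\infty\|F\|_1.$$
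Hence $\phi_jv$ is bounded in $W^{1,2}(\widehat X)$, and $v\in W^{1,2}(\widehat X)$.

For $g$ as in (F7), test with $\phi_jg$ and let $j\to\infty$. We obtain
$$\tfrac12\int v\,\Delta g=-\tfrac12\int\nabla v\cdot\nabla g\ge\int gF,$$
which is (2.1).

For general $u$ as in (F7), let $h_j$ be the truncation of $u-\Delta u$ at heights $\pm j$. Then $u_j=Jh_j\in\mathcal D$, and both $u_j\to u$ and $\Delta u_j\to\Delta u$ in $W^{1,2}$. So (2.1) passes to the limit. ∎

## 5. Proofs of Theorems A and B

We prove both theorems by induction on $n$.

**Proposition 5.1.** *Theorem A in dimension $n$ implies Theorem B in dimension $n$.*

*Proof.* By Lemma 3.3(1), if $\rho(p_k)\not\to\rho(p)$, then along a subsequence
$$\rho(p_k)<R<R'<\rho(p)$$
for some $R,R'$. By Lemma 3.3(2), there are sections $\sigma_k$ over $B_{R'}(p_k)$ with $E(\sigma_k)\to0$.

Let $a_k$ lie over $p_k$. Since $\widehat X_k$ is RCD$(K,n)$, the Poincaré inequality gives constants $c_k$ with
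$$\langle|\sigma_k-c_k|\rangle_{B_{R'}(a_k)}\to0.$$
By oddness, the same holds for $-c_k$ on $B_{R'}(\Gamma a_k)$. By (3.2), both balls contain the ball of radius $R'-R$ about a midpoint of $a_k$ and $\Gamma a_k$. Doubling forces $c_k\to0$. This contradicts $\langle|\sigma_k|\rangle\to1$, and so $\rho(p_k)\to\rho(p)$.

Convergence of the covers now follows as in [BBP, Theorem 4.2]. If $X$ is non-orientable, then $d(a_k,\Gamma a_k)$ is bounded for large $k$. So the covers subconverge equivariantly to an ncRCD space $X'$ with an involution $\Gamma'$ and a projection $\pi':X'\to X$.

Formula (3.1) passes to the limit, and so does (3.2) by what we just proved. Thus $\pi'^{-1}M\to M$ is a locally isometric double cover. Its complement in $X'$ is closed and $\mathcal H^{n-1}$-null. By (F5), it is connected and $X'$ is its length completion. It is orientable by Lemma 3.3(1), applied to $\widehat X_k\to X'$. A connected orientable double cover of the non-orientable manifold $M$ is its orientation cover. Hence $X'=\widehat X$. ∎

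**Proposition 5.2.** *Assume that $n=2$, or that Theorem B holds in dimension $n-1$. Then $T=\emptyset$ for every non-orientable ncRCD$(K,n)$ space.*

*Proof.* Suppose $T\neq\emptyset$, and let $\theta^*=\sup_T\theta\in(0,1]$. Fix $\delta>0$ and $\beta\in(0,1/2]$ with
$$C_0\delta<\min\{\delta_1,\delta_2\},\qquad 3^{n-3}\le\beta^{-\eta}.$$

**Step 1: two separated families of cones.** Let $\mathcal C$ be the compact family of ncRCD$(0,n)$ cones pointed at a vertex of density $\theta^*$. Split it into the orientable cones $\mathcal C_+$ and the non-orientable cones $\mathcal C_-$.

Both parts are closed. For $n=2$ this is clear, since $\mathcal C_-=\emptyset$. For $n\ge3$, convergence in $\mathcal C$ gives non-collapsed convergence of the cross-sections. On a cross-section, $\rho$ is either infinite or at most $\pi$. So by Theorem B in dimension $n-1$, the cross-sections eventually have the same orientability as their limit.

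Fix a metric for pointed Gromov–Hausdorff convergence. Choose $\varepsilon>0$ such that the distance between $\mathcal C_+$ and $\mathcal C_-$ exceeds $3\varepsilon$.

**Step 2: a uniformly conical piece of $T$.** Choose $y_i\in T$ and $t_i<1/i$ with $\theta(y_i,t_i)>\theta^*-1/i$. Choose $r_i<t_i/i$ so small that $\theta(\cdot,t_i)>\theta^*-1/i$ on $B_{r_i}(y_i)$. Put $T_i=T\cap B_{r_i}(y_i)$. By monotonicity,
$$\theta^*-1/i<\theta(z,t)\le\theta^*\qquad\text{for all }z\in T_i,\ t\le t_i.$$

Take any $z_i\in T_i$ and $s_i\in(0,r_i]$. By (F1) and (F3), the spaces $(X,d/s_i,z_i)$ subconverge to a member of $\mathcal C$, and every limit of points of $T_i$ is a vertex. Consequently, for large $i$ the following hold for all $z\in T_i$ and $s\in(0,r_i]$.

* **(a)** The space $(X,d/s,z)$ is at distance less than $\varepsilon$ from exactly one of $\mathcal C_\pm$. Call that sign the *type* of $(z,s)$.
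* **(b)** If the type is $+$, then $e(z,s)<\delta$.
* **(c)** If the type is $-$, then $T_i\cap B_s(z)$ is covered by at most $\beta^{-(n-3+\eta)}$ balls of radius $\beta s$ centred in that set.

To prove these, suppose one fails along a sequence $(z_i,s_i)$, and pass to the limit cone. For (a) the contradiction is immediate. For (b), the cone is orientable, and Lemma 3.3(2) gives $e(z_i,s_i)\to0$.

For (c), the cone is non-orientable, so by (F3) its vertex set is $\mathbb R^j$ with $j\le n-3$. A $\beta$-separated subset of the closed unit ball of $\mathbb R^j$ has at most $(3/\beta)^{n-3}$ points. The same bound therefore holds, for large $i$, for a maximal $\beta s_i$-separated subset of $T_i\cap B_{s_i}(z_i)$. This proves (c).

Fix a large $i$ and write $y=y_i$. The map $(z,s)\mapsto(X,d/s,z)$ is continuous, so the type is locally constant on $T_i\times(0,r_i]$. It is therefore independent of $s$ and locally constant in $z$. Choose $R\le r_i$ such that all pairs $(z,s)$ with $z\in T\cap B_R(y)$ and $s\le R$ have the same type.

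**Step 3: the type is not $-$.** Otherwise, iterate (c), starting from $B_{R/4}(y)$. All centres stay in $T\cap B_{R/2}(y)$, since $\beta\le1/2$. After $j$ steps, $T\cap B_{R/4}(y)$ is covered by at most $\beta^{-j(n-3+\eta)}$ balls of radius $\beta^jR/4$. Lemma 4.3 gives $y\notin T$, a contradiction.

**Step 4: the type is not $+$.** Suppose it is. Let $x\in B_{R/100}(y)$ and $0<r\le R/50$. Put $t=d(x,T)$, and choose a nearest point $z\in T$. Then $z\in B_{R/50}(y)$.

* If $r\ge t/16$, then $B_r(x)\subset B_{17r}(z)$. By (b) and (3.3), $e(x,r)\le C_0\delta<\delta_1$.
* If $r<t/16$, then $B_t(x)$ is tame and lies in $B_{2t}(z)$. Hence $e(x,t)\le C_0\delta<\delta_2$. By Lemma 4.4, $B_{t/16}(x)$ is orientable, and so $e(x,r)=0$.

Lemma 3.1 now shows that $B_{R/100}(y)$ is orientable. This contradicts $y\in T\subset S$. ∎

Propositions 5.2, 4.5 and 5.1 prove **Theorems A and B** by induction, starting at $n=2$. Orientability of $\widehat X$ was noted in §3.1.

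**Proof of Corollary C.** In $(X,d/s)$, the value of $\rho$ at $x$ is $\rho(x)/s$. This is zero if $x\in S$, and otherwise it tends to infinity as $s\to0$. Theorem B gives the equivalence. Cones splitting off $\mathbb R^{n-2}$ are orientable, so $S\subset\Sigma^{n-3}$. ∎

## 6. Proof of Theorem D

Let $n\ge3$. Let $\mathcal L$ be the class of limits of sequences $(X_k,p_k)$ without boundary such that, for each $R$,
$$\mathcal H^{n-3}(S_k\cap B_R(p_k))=0\quad\text{for all large }k.$$
Here $S_k$ is the set of locally non-orientable points of $X_k$. Members of $\mathcal L$ have no boundary, by (F8). Their tangent cones belong to $\mathcal L$, by a diagonal argument.

For limits of smooth manifolds, the next statement is proved in [BPS]. We use an equivariant degree argument on the double covers.

**Proposition 6.1.** *If $Z$ is homeomorphic to $\mathbb{RP}^2$, then $X=\mathbb R^{n-3}\times C(Z)$ is not in $\mathcal L$.*

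*Proof.* Suppose $(X_k,p_k)\to(X,p)$ as in the definition of $\mathcal L$. We may take $p$ to be a vertex.

Topologically $X=\mathbb R^{n-3}\times(\mathbb R^3/\pm1)$, and $S$ is the axis. Hence there is a homeomorphism $\Phi:\widehat X\to\mathbb R^{n-3}\times\mathbb R^3$ that conjugates $\Gamma$ to $\tau(b,c)=(b,-c)$ and sends the point over $p$ to $0$. By Theorem B, $\widehat X_k\to\widehat X$ equivariantly.

Put $\Omega_k=\pi^{-1}B_2(p_k)$. Extend $\Phi$ continuously to the ambient space, approximate it by Lipschitz maps, and symmetrize. This gives Lipschitz maps
$$F_k=(f_k,g_k):\overline\Omega_k\to\mathbb R^{n-3}\times\mathbb R^3,\qquad F_k\circ\Gamma=\tau\circ F_k,$$
converging uniformly to $\Phi$. Fix an open ball $D$ about $0$ with $\overline D\subset\Phi(\pi^{-1}B_1(p))$. For large $k$, $F_k(\partial\Omega_k)$ misses $D$.

Let $U_k$ be the part of $\Omega_k$ lying over the manifold interior of $M(X_k)$. Let $N_k$ be the part of $\overline\Omega_k$ not lying over that interior. Since $X_k$ has no boundary, $N_k$ is a compact set of Hausdorff dimension at most $n-2$.

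**Step 1: we may assume that some $\tau$-fixed point lies in $D\setminus F_k(N_k)$.** The set $f_k(\overline\Omega_k\cap\pi^{-1}S_k)$ is compact and $\mathcal H^{n-3}$-null. Choose a nonempty open set $O\subset\mathbb R^{n-3}$ whose closure misses it, with $O\times\{0\}\subset D$. If $n=3$, that null set is empty and $O$ is a point.

The compact set $f_k^{-1}(\overline O)$ contains no fixed point of $\Gamma$. So there are odd Lipschitz functions $\sigma_1,\dots,\sigma_l$ with no common zero on it. For example, one can use functions of the form $d(\cdot,a)-d(\cdot,\Gamma a)$. For $t\in(\mathbb R^3)^l$, put
$$F_{k,t}=\Big(f_k,\ g_k+\sum_jt_j\sigma_j\Big).$$

If $F_{k,t}(a)=(b,0)$ and $\sigma_j(a)\ne0$, then $(b,t_j)$ is a locally Lipschitz function of $a$ and the remaining $t_i$. So the pairs $(b,t)\in O\times\mathbb R^{3l}$ with $(b,0)\in F_{k,t}(N_k)$ form a set of dimension at most
$$(n-2)+3(l-1)<(n-3)+3l.$$
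Choose $(b,t)$ outside this set with $|F_{k,t}-F_k|<1/k$. Replace $F_k$ by $F_{k,t}$, and put $y_k=(b,0)$.

**Step 2: the degree is odd.** For $y\in D\setminus F_k(N_k)$, the fibre $F_k^{-1}(y)$ is a compact subset of the manifold $U_k$. The mod 2 degree of $F_k|_{U_k}$ over $y$ is therefore defined. It is locally constant in $y$, because the map is proper over $D\setminus F_k(N_k)$ [Do, VIII.4]. This open set is connected, since $F_k(N_k)$ is compact of dimension at most $n-2$. So the degree is constant on it.

Choose $a\in\Phi^{-1}D$ over a regular point. Lifting inverse charts from (F4) gives embeddings $h_k$ of a closed disc into $U_k$, whose images contain balls of a fixed radius about points $a_k\to a$. They subconverge to an embedding $h$.

For $y$ near $\Phi(a)$ and large $k$, the whole fibre $F_k^{-1}(y)$ lies in the image of the open disc. Since $F_k\circ h_k$ converges uniformly to the embedding $\Phi\circ h$, the degree is $1$.

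**Step 3: the degree is even.** Let $P=F_k^{-1}(y_k)$. The involution $\Gamma$ acts freely on $U_k$. The equivariant map $F_k-y_k$ defines a section $s$ of the rank $n$ bundle
$$(U_k\times\mathbb R^n)/(\Gamma,\tau)\to U_k/\Gamma,$$
with compact zero set $P/\Gamma$. Let $\omega$ be the mod 2 Thom class of this bundle, and let $[U_k]_P\in H_n(U_k,U_k\setminus P;\mathbb Z_2)$ be the fundamental class. The degree over $y_k$ is
$$(\pi^*s^*\omega)\big([U_k]_P\big)=(s^*\omega)\big(\pi_*[U_k]_P\big)=0,$$
because $\pi_*[U_k]_P=2[U_k/\Gamma]_{P/\Gamma}=0$. This contradicts Step 2. ∎

**Corollary 6.2.** *For $n=3$, every cone in $\mathcal L$ is orientable. For $n\ge4$, every cone $\mathbb R^{n-4}\times C(Z)$ in $\mathcal L$ is orientable.*

*Proof.* For $n=3$, combine Proposition 6.1 with (F8).

For $n\ge4$, the space $Z$ is ncRCD$(2,3)$. If $C(Z')$ is a tangent cone of $Z$, then $\mathbb R^{n-3}\times C(Z')$ is a tangent cone of the given cone. It therefore lies in $\mathcal L$ and has no boundary. Proposition 6.1 and (F8) give $Z'\cong S^2$. By (F8), $Z$ is an orientable manifold, so the cone is orientable. ∎

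**Proof of Theorem D.** (1) Let $X\in\mathcal L$ and $x\in S$. By Corollary C, all tangent cones at $x$ are non-orientable. They belong to $\mathcal L$, so Corollary 6.2 shows that $n\ge5$ and that none of them splits off $\mathbb R^{n-4}$. Hence $S\subset\Sigma^{n-5}$, and in particular $\mathcal H^{n-3}(S)=0$. This applies to every space without boundary satisfying $\mathcal H^{n-3}(S)=0$, and to every limit of such spaces.

(3) If $X$ is orientable, then $S=\emptyset$. Conversely, suppose $\mathcal H^1(S)=0$. A blow-down of $X$ is a cone in $\mathcal L$, so it is orientable. If $X$ were non-orientable, then $\rho$ would be finite on $X$. Theorem B would then give $\rho=0$ at the vertex of the blow-down, a contradiction.

(2) Suppose the estimate fails. Then there are ncRCD$(-3,4)$ spaces $X_k$ without boundary and points $x_k$ with $m(B_1(x_k))\ge v$ and
$$\rho_k:=\rho(x_k)<k^{-1}\min\{1,d(x_k,S_k)\}.$$
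In particular $x_k\notin S_k$, so $\rho_k>0$.

The spaces $(X_k,d/\rho_k,x_k)$ subconverge to an ncRCD$(0,4)$ space $(X,x)$, which has Euclidean volume growth by (F1). Theorem B gives $\rho(x)=1$. As in (3), a blow-down of $X$ is then a non-orientable cone.

In the rescaled spaces, the curvature bounds tend to zero and the distance from $x_k$ to $S_k$ tends to infinity. A diagonal argument therefore places this cone in $\mathcal L$. This contradicts Corollary 6.2. ∎
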